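# The coefficientwise order on Gaussian polynomials: proofs of conjectures of Bergeron, Troyka and Armstrong

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a\le d$ and $b\le c$ be positive integers. We prove that $\binom{a+d}{a}_q\le\binom{b+c}{b}_q$ coefficientwise if and only if $a\le b$ and $ad\le bc$. This settles Bergeron's $q$-Foulkes conjecture for Gaussian polynomials and Troyka's extension of it. We also prove Armstrong's monotonicity conjecture for rational $q$-Catalan numbers.

## 1. Introduction

Put $[n]=(1-q^n)/(1-q)$ and $[n]!=[1][2]\cdots[n]$, and define
$$P(k,\ell)=\frac{[k+\ell]!}{[k]!\,[\ell]!},\qquad \operatorname{Cat}(k,\ell)=\frac{P(k,\ell)}{[k+\ell]}.$$
The Gaussian polynomial $P(k,\ell)$ counts partitions in a $k\times\ell$ rectangle by size. It is also the character of $\operatorname{Sym}^k\operatorname{Sym}^\ell\mathbb C^2$. We write $f\le g$ if $g-f$ has nonnegative coefficients.

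Motivated by Vessenes' generalisation [V] of Foulkes' conjecture, **Bergeron** conjectured that
$$P(a,d)\le P(b,c)\quad\text{whenever } a\le b\le c\le d\text{ and } ad=bc$$
(see [Z], [AB]). **Troyka** conjectured that the hypothesis $ad=bc$ can be relaxed to $ad\le bc$ (see [GGS, §3]). **Armstrong** [A, Conjecture 1.1] conjectured that $\operatorname{Cat}(a,b)\le\operatorname{Cat}(a,c)$ whenever $b<c$ are both coprime to $a$.

### Previous results

To my knowledge, the best previous results are the following.

- Zanello [Z] proved Bergeron's conjecture for $a\le3$.
- Raicu, Sam, Weyman and Yang [RSWY] proved that the Foulkes–Howe map for binary forms has maximal rank. This gives Bergeron's conjecture when $a$ divides $b$ or $c$.
- Gangl, Gutiérrez and Szwej [GGS] deduced Troyka's conjecture under the same divisibility condition. They also obtained the cases that reduce to it by Butler's inequality and the $q$-Pascal rule. These include no further case with $ad=bc$.
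- Amdeberhan and Beck [AB] proved Bergeron's inequality at $q=1$.
- Armstrong [A] proved his conjecture for $a\le20$.

For example, the family $(a,b,c,d)=(m^2,\,m(m+1),\,m(m+1),\,(m+1)^2)$ with $m\ge2$ is not covered by the coefficientwise results above.

### New results

**Theorem 1.** *Let $a\le d$ and $b\le c$ be positive integers. Then*
$$P(a,d)\le P(b,c)\iff a\le b\ \text{ and }\ ad\le bc .$$
*When these conditions hold, $q^sP(a,d)\le P(b,c)$ for every integer $s$ with $0\le s\le bc-ad$.*

**Theorem 2.** *Let $(a,b)$ and $(a',b')$ be coprime pairs of positive integers with $a\le a'$ and $b\le b'$. Then $\operatorname{Cat}(a,b)\le\operatorname{Cat}(a',b')$.*

Theorem 1 proves the conjectures of Bergeron and Troyka in full. The case $a=a'$ of Theorem 2 is Armstrong's conjecture. Zanello [Z] conjectured in addition that $P(b,c)-P(a,d)$ is unimodal when $ad=bc$. That stronger statement is not proved here.

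### Method

Our decomposition resembles one of Gutiérrez, Martínez, Szwej and Wildon [GMSW]. They use the product rule for Lusztig's elements in the Cartan subalgebra of $U_q(\mathfrak{sl}_2)$, with the generator $K$ as a free parameter, to split a difference of products of Gaussian polynomials into layers. Each layer is a Lusztig element times a two-row character independent of $K$. They realise the layers using the Wronskian isomorphism and the exterior product.

Our free parameter is the *area* $N$ of the rectangle. The $q$-integers $[N+\text{const}]$ let us define a Gaussian series for a rectangle of width $\ell$ and fractional height $N/\ell$. The product rule (1) below then splits $P(b,c)-P(a,d)$ into one layer for each intermediate width.

Our layers are rational functions rather than characters. We show that their expansions are nonnegative up to degree $N/2$, which suffices by symmetry. This works directly for even $N$ (§3). Odd $N$ requires one further inequality (§4). No theorem of [GMSW] is needed in the proofs.

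## 2. Preliminaries

Rational functions are expanded as power series at $q=0$. We write $f_w$ for the coefficient of $q^w$ in $f$, with $f_w=0$ for $w<0$. The only product rule we need is
$$[u+r][u+s]-[u][u+r+s]=q^u[r][s],\tag{1}$$
which is checked by multiplying by $(1-q)^2$.

For an integer $M$, write
$$f\succeq_M g\quad\text{if}\quad f_w\ge g_w\text{ for all } w\text{ with }2w\le M .$$
We call $M$ the *level* of the inequality. Such inequalities can be added, and can be multiplied by any series in $\mathbb N[[q]]$. The level can always be lowered. If $M$ is odd, then $\succeq_M$ and $\succeq_{M-1}$ are the same relation.

A polynomial $U$ is *symmetric unimodal of degree $D$* if $U_w=U_{D-w}$ for all $w$ and
$$0\le U_v\le U_w\quad\text{whenever } v\le w\text{ and } v+w\le D.\tag{2}$$
For such $U$ and integers $s,x\ge0$ and $j\ge1$, we have
$$q^s(1-q^x)\,U\succeq_{D+x+2s}0,\qquad\qquad \frac{q^s\,U}{[j]}\succeq_{D+1+2s}0.\tag{3}$$
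The first inequality is immediate from (2). The second follows by taking $x=1$ and multiplying by $1/(1-q^j)$, a device used in [RSW, §10].

We use three known unimodality theorems.

**(U1)** (Sylvester [Sy].) *$P(k,\ell)$ is symmetric unimodal of degree $k\ell$.*

**(U2)** (Reiner and Stanton [RS].) *If $1\le k<\ell$ and $\ell-k$ is even, then*
$$G(k,\ell):=[\ell-k]\,\frac{[k+\ell-1]!}{[k]!\,[\ell]!}$$
*is a symmetric unimodal polynomial of degree $k(\ell-2)$.*

We recall the proof. We have $G(1,\ell)=[\ell-1]$, so let $k\ge2$. The $\mathrm{SL}_2$-module $V=\operatorname{Sym}^{k+\ell-3}\mathbb C^2$ has even dimension, so it has an invariant nondegenerate element $\omega\in\bigwedge^2V$. Since $k-2<\frac12\dim V$, exterior multiplication by $\omega$ embeds $\bigwedge^{k-2}V$ in $\bigwedge^kV$. By the Wronskian isomorphism, these two modules are $\operatorname{Sym}^{k-2}\operatorname{Sym}^{\ell}\mathbb C^2$ and $\operatorname{Sym}^{k}\operatorname{Sym}^{\ell-2}\mathbb C^2$. The cokernel therefore has character
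$$P(k,\ell-2)-q^{\ell-k}P(k-2,\ell).$$
This equals $G(k,\ell)$, by (1) with $(u,r,s)=(\ell-k,k,k-1)$. The weight multiplicities of an $\mathrm{SL}_2$-module whose weights all have the same parity are symmetric and unimodal, which proves (U2).

**(U3)** (Stucky [St].) *If $\gcd(k,\ell)=1$, then $\operatorname{Cat}(k,\ell)$ is a symmetric polynomial in $\mathbb N[q]$ of even degree $D=(k-1)(\ell-1)$. Its even-indexed coefficients form a unimodal sequence, and so do its odd-indexed coefficients.*

Thus for coprime $k,\ell$, the polynomial $U=\operatorname{Cat}(k,\ell)$ satisfies (2) whenever $v\equiv w\pmod 2$. Hence it satisfies the first inequality of (3) for even $x$.

## 3. Rectangles of fractional height

Let $\ell\ge1$ and $N\ge0$. Write $N=k\ell+t$ with $k\ge0$ and $0\le t\le\ell$, and define
$$F_\ell(N)=\frac{[k+1+t]}{[k+1]}\,P(k,\ell).$$
The value is $P(k,\ell)$ when $t=0$ and $P(k+1,\ell)$ when $t=\ell$. So the definition is unambiguous, and
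$$F_\ell(k\ell)=P(k,\ell).$$

**Lemma 3.** *$F_\ell(N+1)\succeq_{N+1}F_\ell(N)$.*

*Proof.* Write $N=k\ell+t$ with $0\le t<\ell$. Then
$$F_\ell(N+1)-F_\ell(N)=q^{k+1+t}\,\frac{P(k,\ell)}{[k+1]}.\tag{4}$$
By (U1) and (3), this is nonnegative at level $k\ell+1+2(k+1+t)\ge N+1$. ∎

Next we vary the width at fixed area. For $0\le k<\ell$, put
$$\delta=\ell-k,\qquad Y=\frac{[k+\ell]!}{[k+1]!\,[\ell+1]!},\qquad Z=q^{k+1}Y .$$
Then
$$\begin{aligned}P(k,\ell)&=[k+1][\ell+1]\,Y,\\ P(k,\ell+1)&=[k+1][k+\ell+1]\,Y,\\ P(k-1,\ell+1)&=[k][k+1]\,Y\qquad(k\ge1).\end{aligned}\tag{5}$$

**Lemma 4 (the layers).** *Let $N=k\ell+t$ with $0\le k<\ell$ and $1\le t\le\ell$. Then*
$$F_\ell(N)-F_{\ell+1}(N)=\begin{cases}[t][\delta]\,Z&\text{if } t\le k,\\[2pt] q^{t+1}[k][\ell-t]\,Y&\text{if } t>k.\end{cases}$$

*Proof.* By (5), $F_\ell(N)=[k+1+t][\ell+1]\,Y$.

If $t\le k$, then $N=(k-1)(\ell+1)+(t+\delta+1)$ with $t+\delta+1\le\ell+1$. Hence $F_{\ell+1}(N)=[k+1][\ell+1+t]\,Y$. Apply (1) with $(u,r,s)=(k+1,t,\delta)$.

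If $t>k$, then $N=k(\ell+1)+(t-k)$. Hence $F_{\ell+1}(N)=[t+1][k+\ell+1]\,Y$. Apply (1) with $(u,r,s)=(t+1,k,\ell-t)$. ∎

For example, summing the layers for $N=36$ and $\ell=6,7,8$ gives
$$P(6,6)-P(4,9)=q^6\,\frac{G(6,8)}{[13]}+q^5\,[4]\,\frac{G(5,9)}{[13]}.$$
At $q=1$ this reads $924-715=33+176$.

To handle the layers with $t\le k$, fix $1\le k<\ell$ and put
$$L=k(\ell+1),\qquad \mathcal C=\{R\in\mathbb Z[[q]] : RZ\succeq_L0\}.$$
The set $\mathcal C$ is closed under addition and under multiplication by elements of $\mathbb N[[q]]$.

**Lemma 5.**

(a) *If $\delta$ is even, then $[\delta]\in\mathcal C$.*

(b) *If $\delta$ is odd, then $\mathcal C$ contains*
$$\alpha=(1-q^{k+1})[\delta+1],\qquad\beta=(1-q^{\ell+1})[\delta-1],$$
*and also $[\delta+1]$, $[\delta-1]$ and $[k+1]$.*

(c) *Put $\mu=(1-q)[k][k+1]$. If $L$ is odd, then $q^s[x]\,\mu\in\mathcal C$ for all $s,x\ge0$ with $2s+x\ge\delta-k-2$.*

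*Proof.* Each assertion follows from (3), together with (U1) or (U2).

(a) We have $[\delta]Z=q^{k+1}G(k+1,\ell+1)/[k+\ell+1]$. This is nonnegative at level $(k+1)(\ell+1)+1\ge L$.

(b) We have $\alpha Z=q^{k+1}(1-q)\,G(k,\ell+1)$, which is nonnegative at level $L+3$.

If $\delta=1$, then $\beta=0$. Otherwise $\beta Z=q^{k+1}(1-q)\,G(k+1,\ell)$, which is nonnegative at level $(k+1)\ell+1\ge L$. Finally,
$$[\delta+1]=\frac{\alpha}{1-q^{k+1}},\qquad[\delta-1]=\frac{\beta}{1-q^{\ell+1}},\qquad[k+1]=\frac{\alpha}{1-q^{\delta+1}}.$$

(c) By (5), $q^s[x]\,\mu Z=q^{s+k+1}(1-q^x)\,P(k-1,\ell+1)$. This is nonnegative at level
$$(k-1)(\ell+1)+x+2(s+k+1)=L+2s+x+k+1-\delta\ \ge\ L-1 .$$
Since $L$ is odd, level $L-1$ suffices. ∎

**Proposition 6.** *If $N$ is even and $0<N\le\ell^2$, then $F_\ell(N)\succeq_NF_{\ell+1}(N)$.*

*Proof.* Write $N=k\ell+t$ with $1\le t\le\ell$. Then $0\le k<\ell$, so Lemma 4 applies.

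Suppose $t>k$. If $k=0$, the layer is zero. Otherwise, by (5), it equals
$$\frac{q^{t+1}(1-q^{\ell-t})\,P(k-1,\ell+1)}{1-q^{k+1}}.$$
By (3), this is nonnegative at level
$$(k-1)(\ell+1)+(\ell-t)+2(t+1)=N+k+1.$$

Suppose $t\le k$. Then $N\le L$, so it suffices to show that $[t][\delta]\in\mathcal C$. For even $\delta$ this follows from Lemma 5(a). For odd $\delta$ the product $k\ell$ is even, so $t=N-k\ell$ is even. Hence
$$[t][\delta]=(1+q^2+\dots+q^{t-2})\bigl([\delta+1]+q[\delta-1]\bigr),$$
which lies in $\mathcal C$ by Lemma 5(b). ∎

## 4. Odd area

When the area is odd, we show that the first change of width gains enough to let us lower the area by one.

**Proposition 7.** *Let $a$ and $d$ be odd, with $a\ge3$ and $d\ge a+4$. Then*
$$F_{d-1}(ad-1)\succeq_{ad}P(a,d).$$

*Proof.* Use the notation of §3 with $k=a$ and $\ell=d-1$. Then $k$, $\delta$ and $L=ad$ are odd, and $k,\delta\ge3$.

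Lemma 4 with $t=k$ gives $F_\ell(L)-P(a,d)=[k][\delta]\,Z$. Equation (4) with $t=k-1$ gives $F_\ell(L)-F_\ell(L-1)=q^{k-1}[\ell+1]\,Z$. Therefore
$$F_\ell(L-1)-P(a,d)=R_\delta\,Z,\qquad\text{where }\ R_n:=[k][n]-q^{k-1}[k+n+1].$$
We must show that $R_\delta\in\mathcal C$.

Put $A=[\delta-1]$ and $B=[\delta+1]$. Both lie in $\mathcal C$ by Lemma 5(b). Put also
$$E=1+q^2+\dots+q^{\delta-1},\qquad E'=1+q^2+\dots+q^{\delta-3}.$$
Then
$$EA=E'B,\qquad B-q^2A=[2],\qquad B-A=q^{\delta-1}[2].\tag{6}$$
Since $[\delta]=A+q^{\delta-1}$ and $[k+\delta+1]=B+q^{\delta+1}[k]$, we have
$$R_\delta=q^{\delta-1}\mu+R',\qquad\text{where }\ R'=[k]A-q^{k-1}B.$$
Lemma 5(c) with $x=1$ gives $q^{\delta-1}\mu\in\mathcal C$. In Cases 1 and 2 below we show that $R'\in\mathcal C$. In Case 3 we treat $R_\delta$ directly.

**Case 1: $\delta<k$.** Put $h=k-\delta$, an even integer with $h\ge2$. By (6),
$$\alpha+q\beta+q^\ell B=B+qA-q^{k+1}B+q^\ell[2]=B+qA-q^{k+1}A .$$
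This element lies in $\mathcal C$ by Lemma 5(b). Subtracting it from $R'$ and using (6) again leaves
$$S=([k]-q)A-B-q^{k-1}[2]=([k]-q+q^h)A-(1+q^h)B .$$
It suffices to write $S$ as a combination of $A$ and $B$ with coefficients in $\mathbb N[q]$.

If $h\le\delta-3$, use
$$S=\bigl([k]-q+q^h-E\bigr)A+\bigl(E'-1-q^h\bigr)B .$$
Both coefficients lie in $\mathbb N[q]$, because $E\le[k]-q$ and $1+q^h\le E'$.

Otherwise $h\ge\delta-1$, and we use
$$S=\bigl([k]-q+q^h-(1+q^h)E\bigr)A+(1+q^h)(E'-1)B .$$
All exponents in $(1+q^h)E$ are even and at most $k-1$. Only the exponent $h$ can occur twice. So both coefficients again lie in $\mathbb N[q]$.

**Case 2: $\delta=k$.** Here $[k]=E+qE'$, so (6) gives
$$R'=qE'A+(E'-1)B+(1-q^{k-1})B .$$
The first two terms lie in $\mathcal C$.

For the third term, note that $\ell=2k$ and $BY=\operatorname{Cat}(k,2k+1)$. The integers $k$ and $2k+1$ are coprime, and $k-1$ is even. By (U3), the series
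$$(1-q^{k-1})BZ=q^{k+1}(1-q^{k-1})\operatorname{Cat}(k,2k+1)$$
is nonnegative at level $2k(k-1)+(k-1)+2(k+1)=L+1$. Hence $R'\in\mathcal C$.

**Case 3: $\delta>k$.** Write $\delta=s+n$, where $s\ge0$ is a multiple of $k+1$ and $n=k+1+r$ with $0\le r\le k$. Since $\delta$ is odd and $k+1$ is even, $r$ is odd. So either $r\le k-2$ or $r=k$.

Directly from the definition,
$$R_{m+k+1}=[k-1][k+1]+q^{k+1}R_m\qquad(m\ge0).$$
As $[k+1]\in\mathcal C$, it suffices to prove that $q^sR_n\in\mathcal C$.

We have
$$\frac{[k]}{\mu}=\frac1{1-q^{k+1}},\qquad\frac{[k+1]}{\mu}=\frac1{1-q^k},\qquad[n]=[k+1]+q^{k+1}[r].$$
It follows that
$$R_n=\bigl([k-1]+q^{k-1}T\bigr)\mu,\qquad\text{where }\ T=\frac1{1-q}+\frac{q^2[r]}{1-q^{k+1}}-\frac{[2k+2+r]}{\mu}.\tag{7}$$
We claim that $T\in\mathbb N[[q]]$.

Suppose $r\le k-2$. Using $[2k+2+r]=(1+q^{k+1})[k+1]+q^{2k+2}[r]$ and $1=[k+1]-q[k]$, we obtain
$$T=\left(\frac1{1-q}-\frac{1+q^{k+1}+q^{2k+2}[r]}{1-q^k}\right)+\frac{(q^2+q^{2k+3})[r]}{1-q^{k+1}} .$$
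The exponents in $1+q^{k+1}+q^{2k+2}[r]$ have the distinct residues $0,1,\dots,r+1$ modulo $k$. So the bracketed series has nonnegative coefficients.

Suppose $r=k$. Using $[3k+2]=(1+q^{2k+1})[k+1]+q^{k+1}[k]$, we obtain
$$T=\left(\frac1{1-q}-\frac{1+q^{2k+1}}{1-q^k}\right)+\frac{q^2[k-1]}{1-q^{k+1}} .$$
The bracketed series has nonnegative coefficients because $2k+1\not\equiv0\pmod k$. This proves the claim.

Finally, $n\le2k+1$ gives $s+k-1\ge\delta-k-2$. So Lemma 5(c) shows that both $q^s[k-1]\mu$ and $q^{s+k-1}\mu$ lie in $\mathcal C$. By (7) and the claim, $q^sR_n\in\mathcal C$. ∎

## 5. Proof of Theorem 1

*Necessity.* Suppose $P(a,d)\le P(b,c)$. Comparing degrees gives $ad\le bc$. If $a>b$, then every partition of $b+1$ fits in the $a\times d$ rectangle, while $(1^{b+1})$ does not fit in the $b\times c$ rectangle. This contradicts the inequality at $q^{b+1}$, so $a\le b$.

*Sufficiency.* Assume $a\le b$ and $ad\le bc$. We first prove
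$$P(b,c)\succeq_{ad}P(a,d).\tag{8}$$
If $d\le c$, then (8) follows from containment of the rectangles. If $a=1$, it holds because $P(1,d)=[d+1]$ and $P(b,c)_w\ge1$ for $0\le w\le bc$.

So assume $a\ge2$ and $d>c$. Then $a<b\le c<d$. In the two chains below, $\succeq$ means $\succeq_{ad}$.

Suppose there is an even integer $N$ with $ad\le N\le bc$. Then $N\le\ell^2$ for all $\ell\ge c$. Lemma 3 and Proposition 6 give
$$P(b,c)=F_c(bc)\succeq F_c(N)\succeq F_{c+1}(N)\succeq\dots\succeq F_d(N)\succeq F_d(ad)=P(a,d).$$

Otherwise $N:=ad=bc$ is odd. Then $a,b,c,d$ are all odd, so $a\ge3$ and $d\ge a+4$. The levels $N$ and $N-1$ coincide. Lemma 3, Proposition 6 at the even area $N-1$, and Proposition 7 give
$$P(b,c)=F_c(N)\succeq F_c(N-1)\succeq\dots\succeq F_{d-1}(N-1)\succeq P(a,d).$$
This proves (8).

Now let $0\le s\le bc-ad$ and $0\le w\le ad$, and put $v=\min(w,ad-w)$. Then $2v\le ad$, $v\le w+s$ and $v+(w+s)\le bc$. By symmetry, (8) and (U1), in that order,
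$$P(a,d)_w=P(a,d)_v\le P(b,c)_v\le P(b,c)_{w+s}.$$
Hence $q^sP(a,d)\le P(b,c)$. ∎

## 6. Proof of Theorem 2

We again pass through power series that need not be polynomials. We have $\operatorname{Cat}(k,\ell)=P(k-1,\ell)/[k]$, whether or not $k$ and $\ell$ are coprime. For $k,\ell\ge2$, the $q$-Pascal rule, (U1) and (3) give
$$\operatorname{Cat}(k,\ell)-\operatorname{Cat}(k,\ell-1)=\frac{q^\ell\,P(k-2,\ell)}{[k]}\succeq_{k\ell+1}0 .$$
For $k=1$ the difference is zero. Since $\operatorname{Cat}$ is symmetric in its two arguments, the same holds for steps in the first argument. Moving from $(a,b)$ to $(a',b')$ by unit steps, we get
$$\operatorname{Cat}(a',b')\succeq_{ab}\operatorname{Cat}(a,b).\tag{9}$$

The degree $D=(a-1)(b-1)$ of $\operatorname{Cat}(a,b)$ is even. Let $0\le w\le D$ and put $v=\min(w,D-w)$. Then
$$2v\le ab,\qquad v\le w,\qquad v\equiv w\pmod 2,\qquad v+w\le D\le(a'-1)(b'-1).$$
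By symmetry, (9) and (U3), in that order,
$$\operatorname{Cat}(a,b)_w=\operatorname{Cat}(a,b)_v\le\operatorname{Cat}(a',b')_v\le\operatorname{Cat}(a',b')_w .$$
For $w>D$ we have $\operatorname{Cat}(a,b)_w=0\le\operatorname{Cat}(a',b')_w$. ∎

## References

[A] D. Armstrong, *Lattice points and rational $q$-Catalan numbers*, arXiv:2403.06318.

[AB] T. Amdeberhan and M. Beck, *Bergeron's conjecture & a tale of two binomial coefficients*, arXiv:2607.04050.

[GGS] M. Gangl, Á. Gutiérrez and M. Szwej, *On the generalised Foulkes conjecture for $\mathrm{SL}_2(\mathbb C)$ under divisibility conditions*, arXiv:2507.06220.

[GMSW] Á. Gutiérrez, Á. L. Martínez, M. Szwej and M. Wildon, *A field-independent filtration of plethystic modules for $\mathrm{SL}_2(\mathbb F)$ that categorifies a product rule for the Cartan subalgebra of $U_q(\mathfrak{sl}_2)$*, arXiv preprint, July 2026.

[RS] V. Reiner and D. Stanton, *Unimodality of differences of specialized Schur functions*, J. Algebraic Combin. 7 (1998), 91–107.

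[RSW] V. Reiner, D. Stanton and D. White, *The cyclic sieving phenomenon*, J. Combin. Theory Ser. A 108 (2004), 17–50.

[RSWY] C. Raicu, S. V. Sam, J. Weyman and F. Yang, *Powers of binary forms and derived Hermite reciprocity*, preprint; Theorem 1.4, as quoted in [GGS].

[St] E. N. Stucky, *Parity-unimodality and a cyclic sieving phenomenon for necklaces*, SIAM J. Discrete Math. 35 (2021); arXiv:1812.04578.

[Sy] J. J. Sylvester, *Proof of the hitherto undemonstrated fundamental theorem of invariants*, Philos. Mag. 5 (1878), 178–188.

[V] R. Vessenes, *Generalized Foulkes' conjecture and tableaux construction*, J. Algebra 277 (2004), 579–614.

[Z] F. Zanello, *On Bergeron's positivity problem for $q$-binomial coefficients*, Electron. J. Combin. 25(2) (2018), P2.17.
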